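\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sat}{\mathfrak S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[satiety of the Hessian ideal]
{On the satiety of the Hessian ideal of a binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip

\parbox{11.8cm}{\small
{\sc Abstract:} The coefficients of the Hessian of a binary $d$-ic generate
an ideal which agrees with that of the rational normal curve from some
degree $\Sat(d)$ onwards. Chipalkatti proved that $\Sat(d)$ lies between
roughly $\sqrt{d/2}$ and $d+2$. We give a short elementary proof of the
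stronger inequalities $\lfloor d/4\rfloor+2 \le \Sat(d) \le d+1$. The first
comes from a power of the Vandermonde product, and the second from a count
of weights. As a supplement, we obtain his results on the individual terms
of the saturation sequence without machine calculation.}

\bigskip

\section{Introduction}

\subsection{}
A binary form is a power of a linear form, up to a scalar, exactly when its
Hessian vanishes. For forms of order $d \ge 4$, however, the coefficients of
the Hessian are too few to generate the ideal of this locus; the two ideals
agree only in high degrees. The main theorem of~\cite{Ch} estimates the
degree at which agreement begins. Our purpose is to derive that theorem
directly from the shape of the coefficients.

We fix the notation first, and state the results in \S\ref{section.results}.
All vector spaces are over $\QQ$, and $d \ge 4$. The classical terminology
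is that of~\cite{GY}.

\subsection{The saturation sequence}
Let $R=\QQ[a_0,\dots,a_d]$. The ideal $I$ of the rational normal curve is
the kernel of the homomorphism
\[ \sigma: R \longrightarrow \QQ[t_1,t_2], \qquad
   a_i \longmapsto t_1^{d-i}\,t_2^i. \]
Write $\F=\sum_i \binom{d}{i}\, a_i\, x_1^{d-i}x_2^i$. For $0 \le j \le d$,
the $j$-th transvectant of $\F$ with itself is
\[ \HH_j=\frac{(d-j)!^2}{d!^2}\,
   \Big[\,\Omega^j\, \F(x_1,x_2)\,\F(y_1,y_2)\Big]_{y=x}, \qquad
   \Omega=\frac{\partial^2}{\partial x_1\partial y_2}
         -\frac{\partial^2}{\partial x_2\partial y_1}. \]
It is zero for odd $j$, and $\HH_2$ is the Hessian. Put
$e=\lfloor d/2\rfloor$, and let $J_{2q}$ be the ideal generated by the
coefficients of $\HH_2,\HH_4,\dots,\HH_{2q}$. It is classical that
\[ J_2 \subsetneq J_4 \subsetneq \dots \subsetneq J_{2e}=I. \]
For $1 \le q \le e-1$, let $\alpha_q$ be the least integer such that
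$J_{2q}$ and $J_{2q+2}$ agree in all degrees $\ge \alpha_q$. These integers
form the {\sl saturation sequence} of $d$. Their maximum $\Sat(d)$, the
{\sl satiety} of $J_2$, is the least integer such that $(J_2)_m=I_m$ for all
$m \ge \Sat(d)$.

\subsection{Statement of results} \label{section.results}
Chipalkatti's theorem \cite[Theorem~1.2]{Ch} asserts that
\[ \zeta(d) \le \Sat(d) \le d+2, \qquad \text{where} \quad
   \zeta(d)=\frac{1}{d-2}\sqrt{\frac{(d-1)(d^2-2)}{2}}. \]
We prove it in the following sharper form.

\begin{Theorem} \sl \label{theorem.main}
For every $d \ge 4$,
\[ \zeta(d) < \Big\lfloor \frac d4 \Big\rfloor+2 \le \Sat(d) \le d+1. \]
\end{Theorem}

The entire proof is in \S\ref{section.bounds}. The only result quoted there
is the textbook fact that polynomials with pairwise coprime leading monomials
form a Gr\"obner basis.

The method used for the lower bound also applies to the individual
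$\alpha_q$.

\begin{Theorem} \sl \label{theorem.terms}
Let $1 \le q \le e-1$.
\begin{enumerate}
\item[(i)] We have $\alpha_q \ge \lfloor \frac{d}{2q+2} \rfloor+2$.
\item[(ii)] If $d<\min(4q+4,\,6q)$, then $\alpha_q=3$.
\end{enumerate}
In particular, for $q \ge 2$ we have $\alpha_q=3$ if and only if $d<4q+4$.
\end{Theorem}

This is proved in \S\ref{section.terms}, and is not needed for
Theorem~\ref{theorem.main}. From it we deduce the two remaining theorems
of~\cite{Ch}, whose original proofs relied on computer algebra, as well as
Conjecture~4.1 of that paper.

\subsection{Earlier work}
In~\cite{Ch} the upper bound is extracted from the two hypercohomology
spectral sequences of a Koszul complex. This requires the splitting type of
one of its homology sheaves, which is estimated by means of transition
matrices. The lower bound there is a dimension count, completed by an
estimate due to Abdesselam. The bound $d+2$ is also a case of a later
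theorem of Ein, H\`a and Lazarsfeld on ideals defining smooth varieties
\cite[Theorem~A]{EHL}, whose proof uses a blow-up and Nakano vanishing. The
argument below uses no sheaves or complexes.

Several of its ingredients are known. Lemma~\ref{lemma.local} is the usual
proof that $J_2$ defines the curve as a scheme (see \cite[Lemma~3.1]{AF} and
\cite[\S 2.4]{Ch}). Ciliberto and Ottaviani use the terms $a_0a_k$ and
$a_i^2$ in the coefficients of the Hessian to compute a fibre of the Hessian
map \cite[\S 2]{CO}. The term order of Lemma~\ref{lemma.basis} is applied to
a similar sequence of quadrics in~\cite{BMS}. Describing the dual of a graded
quotient by symmetric polynomials is a device of Feigin and
Stoyanovsky~\cite{FS}. Finally, the powers of the Vandermonde product are
Laughlin's wave functions~\cite{La}, and the property which we use is the
algebraic form of their being annihilated by Haldane's first few
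pseudopotentials~\cite{Ha}. The step which replaces the cohomology is the
cancellation of $a_0$ in Lemma~\ref{lemma.cancel}.

\section{Bounds on the satiety} \label{section.bounds}

\subsection{The coefficients of the Hessian}
Give $a_i$ the weight $i$. We will say that an element of $R$ has {\sl type}
$(m,w)$ if each of its monomials has degree $m$ and weight $w$. Since
$\sigma$ takes every such monomial to $t_1^{md-w}t_2^w$, the ideal $I$ is
spanned by the differences of monomials of equal type.

Let $b_i=\binom{d-2}{i}$, understood to be zero unless $0 \le i \le d-2$, and
put $A_s=\sum_i b_i\,a_{i+s}\,z^i$ for $s=0,1,2$. Up to the factor $d(d-1)$,
these are the second partial derivatives of $\F$ at $(1,z)$. Hence
\[ \tfrac12\,\HH_2(1,z)=A_0A_2-A_1^2=\sum_{k=2}^{2d-2} h_k\,z^{k-2}, \]
where
\begin{equation} \label{eq.hk}
h_k=\sum_{i+j=k-2} b_i\,b_j\,(a_i\,a_{j+2}-a_{i+1}\,a_{j+1}).
\end{equation}
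Thus $J_2=(h_2,\dots,h_{2d-2})$, and $h_k$ has type $(2,k)$. If
$f(z)=\F(1,z)$, then $f=A_0+2zA_1+z^2A_2$, $f'=d\,(A_1+zA_2)$ and
$f''=d(d-1)A_2$. It follows that
\begin{equation} \label{eq.affine}
d\,f f''-(d-1)\,(f')^2=d^2(d-1)\sum_k h_k\,z^{k-2}.
\end{equation}

\subsection{The lower bound}
Linear functionals $\lambda$ on $R_m$ correspond bijectively to symmetric
polynomials $P(z_1,\dots,z_m)$ of degree at most $d$ in each variable, by the
rule
\begin{equation} \label{eq.dual}
\lambda\big(f(z_1)\cdots f(z_m)\big)=P.
\end{equation}
Here $\lambda$ is applied coefficientwise, so that
$\binom{d}{i_1}\cdots\binom{d}{i_m}\,\lambda(a_{i_1}\cdots a_{i_m})$ is the
coefficient of $z_1^{i_1}\cdots z_m^{i_m}$ in $P$. Take
\[ m=\lfloor d/4\rfloor+1 \ge 2, \qquad P=\prod_{i<j}(z_i-z_j)^4, \]
which is allowed because $4(m-1) \le d$.

Write $\partial_i=\partial/\partial z_i$. Apply
$d\,\partial_1^2-(d-1)\,\partial_1\partial_2$ to~(\ref{eq.dual}), and then
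set $z_2=z_1$. The right-hand side becomes zero, since $(z_1-z_2)^4$ divides
$P$. By~(\ref{eq.affine}), this says that $\lambda$ kills every product
$h_k\,a_{i_3}\cdots a_{i_m}$. Hence $\lambda$ kills $(J_2)_m$.

If $\lambda$ also killed $I_m$, then it would take a single value $c_w$ on
all the monomials of type $(m,w)$, and we would have
\[ 0=P(z,\dots,z)=\lambda\big(f(z)^m\big)
    =\sum_{w=0}^{md}\binom{md}{w}\,c_w\,z^w. \]
This forces $\lambda=0$, although $P \ne 0$. Therefore $(J_2)_m \ne I_m$,
and $\Sat(d) \ge m+1=\lfloor d/4\rfloor+2$. Moreover, $4 \le d \le 4m-1$
gives
\[ 2\,\zeta(d)^2=d+3+\frac{6}{d-2}+\frac{2}{(d-2)^2}<4m+6<2\,(m+1)^2, \]
so that $\zeta(d)<m+1$. \qed

\subsection{The upper bound}
We will multiply an element of $I$ into $J_2$ by a power of $a_0$, and then
cancel the factors $a_0$ one at a time.

\begin{Lemma} \sl \label{lemma.local}
If $\varphi \in I$, then $a_0^N\varphi \in J_2$ for some $N \ge 0$.
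\end{Lemma}
\demo For $2 \le k \le d$, formula~(\ref{eq.hk}) shows that $h_k$ is the sum
of $b_{k-2}\,a_0a_k$ and a polynomial in $a_1,\dots,a_{k-1}$, where
$b_{k-2} \ne 0$. Once $a_0$ is inverted, the equations $h_2=\dots=h_d=0$
therefore express $a_2,\dots,a_d$ successively as polynomials in
$a_0^{\pm 1}$ and $a_1$. Clearing denominators, we get
$a_0^N\varphi \equiv g(a_0,a_1) \pmod{J_2}$ for some $N$ and some polynomial
$g$. An application of $\sigma$ gives $g(t_1^d,\,t_1^{d-1}t_2)=0$, whence
$g=0$. \qed

\medskip

Now consider the ideal
\[ K=(h_2,h_4,\dots,h_{2d-2}) \subseteq J_2, \]
generated by the coefficients of even weight. Call a monomial {\sl standard}
if it is divisible by none of $a_1^2,\dots,a_{d-1}^2$.

\begin{Lemma} \sl \label{lemma.basis}
The standard monomials form a basis of $R/K$. Consequently, $a_0$ is not a
zero-divisor on $R/K$.
\end{Lemma}
\demo For $1 \le i \le d-1$, the coefficient of $a_i^2$ in $h_{2i}$ is
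$b_i\,b_{i-2}-b_{i-1}^2$, which is negative by the strict log-concavity of
binomial coefficients. The other monomials in $h_{2i}$ are of the form
$a_{i-j}\,a_{i+j}$ with $j>0$, and they are smaller than $a_i^2$ in the graded
reverse lexicographic order. The generators of $K$ thus have the pairwise
coprime leading monomials $a_1^2,\dots,a_{d-1}^2$. Hence they form a Gr\"obner
basis \cite[Ch.~2, \S 9]{CLO}, and the monomials divisible by none of these
squares form a basis of the quotient \cite[Ch.~5, \S 3]{CLO}. Multiplication
by $a_0$ maps this basis injectively into itself. \qed

\begin{Lemma} \sl \label{lemma.cancel}
Let $\varphi$ be of type $(m,w)$, where $m \ge d+1$ and $w \le md/2$. If
$a_0\,\varphi \in J_2$, then $\varphi \in J_2$.
\end{Lemma}
\demo Write $a_0\,\varphi=\sum_k g_k\,h_k$, with $g_k$ of type $(m-1,w-k)$.
Since $K$ is graded by type, each $g_k$ is congruent modulo $K$ to a linear
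combination of standard monomials of that same type.

A standard monomial of degree $m-1$ which is not divisible by $a_0$ contains
each of $a_1,\dots,a_{d-1}$ at most once, and its remaining factors equal
$a_d$. Its weight is therefore at least
\[ (m-1)\,d-\sum_{i=1}^{d-1}(d-i)
   =\frac{md}{2}+\frac{d\,(m-d-1)}{2} \ge \frac{md}{2} > w-k. \]
So no such monomial occurs, and $g_k \equiv a_0\,g_k' \pmod K$ for some
$g_k' \in R$. Then $a_0\,(\varphi-\sum_k g_k'\,h_k) \in K$. By
Lemma~\ref{lemma.basis} we have $\varphi-\sum_k g_k'\,h_k \in K$, and hence
$\varphi \in J_2$. \qed

\medskip

To complete the proof of Theorem~\ref{theorem.main}, let $\varphi \in I$ be of
type $(m,w)$ with $m \ge d+1$. The involution $a_i \mapsto a_{d-i}$ preserves
$I$, sends $h_k$ to $h_{2d-k}$, and changes the weight $w$ into $md-w$. We may
therefore assume that $w \le md/2$. By Lemma~\ref{lemma.local}, some
$a_0^N\varphi$ lies in $J_2$. Since $a_0$ has weight zero,
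Lemma~\ref{lemma.cancel} applies in turn to
$a_0^{N-1}\varphi,\dots,a_0\,\varphi,\varphi$, and shows that
$\varphi \in J_2$. Thus $\Sat(d) \le d+1$. \qed

\section{The individual terms of the sequence} \label{section.terms}

\subsection{The Omega operator}
Identify a form of orders $n_1,\dots,n_m$ in $m$ pairs of variables with a
polynomial in $z_1,\dots,z_m$, by setting the $i$-th pair equal to $(1,z_i)$.
Let $\Omega_{ij}$ denote the operator $\Omega$ acting on the $i$-th and $j$-th
pairs; it lowers $n_i$ and $n_j$ by one. These operators commute, and
$\Omega_{ji}=-\Omega_{ij}$. By Euler's identity,
\begin{equation} \label{eq.omega}
\Omega_{ij}=n_i\,\partial_j-n_j\,\partial_i-(z_i-z_j)\,\partial_i\partial_j.
\end{equation}
Write $u=z_1-z_2$ and $\Delta=\prod_{i<j}(z_i-z_j)$. For $Q \ne 0$, let
$\nu(Q)$ be the exponent of the highest power of $u$ dividing $Q$. If
$Q=u^rS$ with $r=\nu(Q) \ge 1$, then $r \le \min(n_1,n_2)$ and
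\[ \Omega_{12}\,Q \equiv -r\,(n_1+n_2-r+1)\,u^{r-1}S \pmod{u^r}. \]
Hence
\begin{equation} \label{eq.nu}
\nu(\Omega_{12}\,Q)=\nu(Q)-1 \qquad \text{whenever $\nu(Q) \ge 1$.}
\end{equation}

Let $\lambda$ and $P$ be related by~(\ref{eq.dual}). For $0 \le j \le d$, the
restriction of $\Omega_{12}^jP$ to $z_2=z_1$ equals
$\lambda(\HH_j(1,z_1)\,f(z_3)\cdots f(z_m))$ up to a nonzero constant. The
restriction is zero if $j$ is odd or $j>d$. Therefore, for $1 \le q \le e$,
\begin{equation} \label{eq.criterion}
\text{$\lambda$ kills $(J_{2q})_m$} \iff
\text{$u$ divides $\Omega_{12}^jP$ for $1 \le j \le 2q+1$.}
\end{equation}

\subsection{Proof of Theorem~\ref{theorem.terms}(i)}
Take $m=\lfloor \frac{d}{2q+2}\rfloor+1 \ge 2$ and $P=\Delta^{2q+2}$.
By~(\ref{eq.nu}), $u$ divides $\Omega_{12}^jP$ for $j \le 2q+1$, but not for
$j=2q+2$. Hence $\lambda$ kills $(J_{2q})_m$ but not $(J_{2q+2})_m$, and
$\alpha_q \ge m+1$. \qed

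\subsection{Proof of Theorem~\ref{theorem.terms}(ii)}
The ideals $J_{2q}$ and $J_{2q+2}$ differ in degree $2$, and $I$ is generated
by quadrics. It is therefore enough to assume that $(J_{2q})_3 \ne I_3$, and
to show that $d \ge 4q+4$ or $d \ge 6q$.

The annihilator of $(J_{2q})_3$ in $R_3^*$ is an $SL_2$-representation which
properly contains the annihilator of $I_3$. It is generated by highest weight
vectors, so one of them, say $\lambda$, does not kill $I_3$. We take the Borel
subgroup to be the one acting by affine substitutions in $z$. The
corresponding symmetric polynomial $P(z_1,z_2,z_3)$ is then homogeneous, say
of degree $w$, and depends only on the differences of the $z_i$.
By~(\ref{eq.omega}), each $\Omega_{ij}$ preserves these last two properties
and lowers the degree by one. From~(\ref{eq.nu}) and~(\ref{eq.criterion}) we
get
\[ \Omega_{12}P \ne 0, \qquad r=\nu(\Omega_{12}P) \ge 2q+1 \ge 3. \]

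\medskip

\noindent{\bf Case I.} Suppose that $u$ divides $P$. Then
$\nu(P)=r+1 \ge 2q+2$, and by symmetry $\Delta^{2q+2}$ divides $P$. Comparing
the degrees in $z_1$, we find $d \ge 4q+4$.

\medskip

\noindent{\bf Case II.} Otherwise $P(z_1,z_1,z_3)$ is a nonzero constant times
$v^w$, where $v=z_3-z_1$. Its degree in $z_3$ shows that $w \le d$. We have
\[ \Omega_{12}P \equiv c\,u^r v^t \pmod{u^{r+1}}, \]
with $c \ne 0$ and $t=w-1-r \le d-4$. Apply~(\ref{eq.omega}) twice, first with
$n_3=d$ and then with $n_3=d-1$. This gives
\[ \Omega_{31}\Omega_{12}P \equiv c\,r\,(d-t)\,u^{r-1}v^t \pmod{u^r}, \]
and, for $T=\Omega_{32}\Omega_{31}\Omega_{12}P$,
\[ T \equiv -c\,r\,(r-1)(d-t)(d-1-t)\,u^{r-2}v^t \pmod{u^{r-1}}. \]
Thus $T$ is nonzero, of degree $w-3$, and divisible by $u^{r-2}$. A
permutation of the variables changes $T$ at most by a sign, so $\Delta^{r-2}$
divides $T$. Hence $w-3 \ge 3(r-2)$, and $d \ge w \ge 3r-3 \ge 6q$. \qed

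\subsection{}
For $s \le 8$, the next statement is \cite[Theorem~1.4]{Ch}. The existence of
a threshold for every $s$ is \cite[Conjecture~4.1]{Ch}, and the value $4s-2$
was suggested there on numerical evidence.

\begin{Corollary} \sl
Let $N_1=4$, $N_2=8$, and $N_s=4s-2$ for $s \ge 3$. If $d \ge N_s$, then
$\alpha_q=3$ for $e-s \le q \le e-1$.
\end{Corollary}
\demo We have $e \ge 2s-1$, so that $q \ge (e-1)/2$ and $4q+4 \ge 2e+2>d$. If
$q \ge 2$, then $6q \ge 4q+4$. The value $q=1$ occurs only when $s=1$ and
$d \le 5$. In either case Theorem~\ref{theorem.terms}(ii) applies. \qed

\medskip

For $s \ge 3$ the threshold cannot be lowered: if $d=4s-3$, then $e-s=s-2$,
and Theorem~\ref{theorem.terms}(i) gives $\alpha_{s-2} \ge 4$.

\subsection{}
Finally, we recover \cite[Theorem~1.3]{Ch}. For the six values of $d$ which
need separate treatment, we follow~\cite{Ch} in using a dimension count and
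the invariants of degree $4$.

\begin{Corollary} \sl
We have $\alpha_1>3$ for $d \ge 6$, $\alpha_1>4$ for $d \ge 8$, $\alpha_2>3$
for $d \ge 12$, and $\alpha_3>3$ for $d \ge 16$.
\end{Corollary}
\demo For $d \ge 12$ all of this is contained in
Theorem~\ref{theorem.terms}(i). For $6 \le d \le 11$, part (ii) gives
$\alpha_q=3$ for all $q \ge 2$, so that $\alpha_1=\Sat(d)$.

If $d=6,7$, then $\dim I_3=\binom{d+3}{3}-(3d+1)$ equals $65,98$ respectively,
whereas $\dim (J_2)_3$ is at most $(2d-3)(d+1)=63,88$. Hence $\Sat(d)>3$.

Let $8 \le d \le 11$, and write $S_p$ for the irreducible representation of
dimension $p+1$. The space $(J_2)_4$ is a quotient of $S_{2d-4}\otimes R_2$,
and $S_{2d-4}$ occurs once in $R_2$. Thus the invariants in $(J_2)_4$ form a
space of dimension at most one. On the other hand, $I_4$ contains every
invariant of degree $4$, because $R_4/I_4 \simeq S_{4d}$. By Hermite
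reciprocity \cite[\S 157]{Sa}, these invariants correspond to the invariants
of degree $d$ of a binary quartic. The ring of invariants of a quartic is
freely generated in degrees $2$ and $3$, and the equation $2a+3b=d$ has two
solutions in nonnegative integers for each of $d=8,9,10,11$. Hence
$(J_2)_4 \ne I_4$, and $\Sat(d)>4$. \qed

\end{document}
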